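\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Fq{\mathbb{F}_q}
\def\comp{\mathrm{comp}}

\title{\bf Multilevel Monte Carlo simulation for multistage decisions in L\'evy models and its optimal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Ferreiro-Castilla et al.~\cite{FKSS} the multilevel Monte Carlo method was combined with the Wiener-Hopf factorisation to evaluate payoffs that depend on a L\'evy process and its supremum. We determine the optimal cost of simulation when the payoff also depends, concavely, on $n$ successive decisions of dimension $d$. Up to a factor per decision that is polynomial in $n$ and $\log(d/\varepsilon)$, the number of scenarios required for accuracy $\varepsilon$ is $\varepsilon^{-2}d^{\,n}$. A multilevel estimator attains this bound and no adaptive randomised algorithm improves on it. Hence the exponential growth in the number of stages, which Shapiro and Nemirovski inferred from the behaviour of scenario trees, belongs to the problem itself. We also prove that optimal switching with a constant fee, and quantile hedging with whole shares of one L\'evy asset, admit no simulation method of polynomial cost. Finally, we show that approximating the value of a multistage stochastic linear programme is PSPACE-hard, even when the only random data are independent fair bits on the right-hand side.
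\end{abstract}

\section{Introduction}

Much of computational finance comes down to evaluating $\E[F(X)]$, where $X$ models a risky asset and $F$ depends on its path. When $X$ is a L\'evy process and $F$ depends on the position and the running supremum, the cost of this task is now well understood. Kuznetsov et al.~\cite{KKPvS} sampled this pair exactly along a Poisson grid. Ferreiro-Castilla et al.~\cite{FKSS} added the multilevel method of Heinrich \cite{Hein} and Giles \cite{Giles}, and obtained the error $\mathcal O(\nu^{-1/4})$ at cost $\nu$, whatever the jump activity. The rate $\nu^{-1/2}$ that they were aiming for was reached by Gonz\'alez C\'azares et al.~\cite{GMU} for processes whose increments can be sampled. See \cite{Der,GM} for the case where they cannot.

Many contracts, however, also involve decisions. A plant is switched between modes of operation, a reservoir is filled or drained, a hedge is rebalanced. The quantity to be computed is then
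\begin{equation}\label{value}
V=\sup_{a_1,\dots,a_n}\E[F(X;a_1,\dots,a_n)],
\end{equation}
where each action $a_k\in\R^d$ is chosen knowing only the past of $X$. We assume throughout that the actions do not influence $X$. If $F$ is concave in the actions, (\ref{value}) is a convex multistage stochastic programme.

The standard approach replaces $X$ by a simulated tree of scenarios, as in Broadie and Glasserman \cite{BG}. To guarantee accuracy $\varepsilon$, the known estimates ask for about $d/\varepsilon^2$ branches at every node, so that the size of the tree is exponential in $n$; see Shapiro \cite{Sh}. On this evidence Shapiro and Nemirovski \cite{SN} argued that multistage programmes are intractable in general, even when they are linear. The evidence concerns one method only. It leaves room for multilevel or adaptive methods to do far better, and for optimal stopping Chen and Goldberg \cite{CG} have indeed found a method whose cost at fixed accuracy is polynomial in $n$.

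In this paper we find the optimal cost over all methods. The main result, Theorem \ref{main}, says that for concave payoffs, when $d$ and $1/\varepsilon$ are at least polynomially large in $n$, the least number of scenarios needed is
\begin{equation}\label{informal}
\varepsilon^{-2}\,d^{\,n}\,\big(n\log(d/\varepsilon)\big)^{\pm\mathcal O(n)}.
\end{equation}
Thus the power of $1/\varepsilon$ in the size of a scenario tree can be avoided: for fixed $n$ and $d$, a multilevel estimator has error $\nu^{-1/2}$ up to logarithms, just as for a contract without decisions. The power of $d$ cannot be avoided. This remains so for an algorithm that knows the law of $X$, chooses its scenarios adaptively, and learns from each scenario the payoff of every sequence of actions. If a bound is required to be independent of the dimension, even the power $\varepsilon^{-2n}$ is necessary (Corollary \ref{euclid}). These statements hold, with the same constants, for every L\'evy process that has a Gaussian part or infinitely many jumps.

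The obstruction also appears in standard problems of finance. Optimal switching with $n$ dates, a constant fee and Lipschitz rewards needs $2^{cn^{1/3}}$ scenarios at a fixed accuracy (Theorem \ref{switch}). Quantile hedging with whole shares of a single asset needs $2^{n-1}$ scenarios at an accuracy polynomial in $1/n$ (Theorem \ref{hedge}). For explicitly given problems we prove PSPACE-hardness of approximation (Theorem \ref{pspace}). This covers linear programmes whose probabilities do not depend on the decisions, the case left open by Dyer and Stougie \cite{DS}.

The lower bounds are the main novelty, and they all come from one construction. The decision maker announces a hidden number. At each date she must split her current announcement into shares, and the next increment of $X$ selects the share that she has to defend from then on. Only the last announcement is checked. A false announcement remains false with high probability, so the value of the contract reveals the hidden number. Yet one needs exponentially many scenarios to learn anything about that number. The first property is borrowed from interactive proofs \cite{LFKN,Sham92} and the second from secret sharing \cite{Sham79}.

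Section \ref{prelim} sets up the problem and reviews related work. Section \ref{ML} defines the multilevel estimator and bounds its cost. Section \ref{lower} proves an abstract lower bound and then the main theorem. Sections \ref{sec:switch} and \ref{sec:hedge} treat switching and hedging.

\section{Preliminaries}\label{prelim}

\subsection{L\'evy scenarios and the Wiener-Hopf factorisation}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. Let $0=t_0<t_1<\cdots$ be either an equally spaced grid or the arrival times of an independent Poisson process. Put
\[
\xi_k=(Y_k,\overline Y_k):=\Big(X_{t_{k+1}}-X_{t_k},\ \sup_{t_k\le t\le t_{k+1}}X_t-X_{t_k}\Big),\qquad k\ge0 .
\]
These are independent copies of a pair $\xi=(Y,\overline Y)$, and they determine the position and the running supremum of $X$ on the grid. A \emph{scenario} is a possible value $\omega\in(\R\times[0,\infty))^{n+1}$ of $(\xi_0,\dots,\xi_n)$. We write $\mathcal F_k=\sigma(\xi_0,\dots,\xi_k)$. Two assumptions will be used.
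\begin{itemize}
\item[(A1)] The pair $\xi$ can be sampled at unit cost.
\item[(A2)] The law of $Y$ has no atoms.
\end{itemize}
The first is needed only to run the estimator of Section \ref{ML}. On the Poisson grid, the Wiener-Hopf factorisation gives $\xi\stackrel d=(S+I,S)$, where $S$ and $I$ are independent and distributed as the supremum and the infimum of $X$ on $[0,t_1]$. So (A1) follows from the sampling assumption of \cite{KKPvS,FKSS}. The second is used in Section \ref{lower}. It holds if $\sigma>0$ or $\Pi(\R)=\infty$; see Sato \cite[Theorem 27.4]{Sato}.

\subsection{Multistage decision problems}

Fix a set $A$ of actions. A \emph{payoff} is a bounded measurable function $F(\omega;a_1,\dots,a_n)$. A \emph{strategy} is a sequence of $A$-valued random variables such that $a_k$, the action at time $t_k$, is $\mathcal F_{k-1}$-measurable. The \emph{value} $V(F)$ is the supremum of $\E[F(\xi_0,\dots,\xi_n;a_1,\dots,a_n)]$ over all strategies.

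An \emph{algorithm} knows $n$, $A$ and the law of $X$, and obtains information about $F$ through queries. A query is any scenario $\omega$, and its answer is the whole function $F(\omega;\cdot)$ on $A^n$. The queries, the moment of stopping and the output $\widehat V$ may depend measurably on earlier answers and on independent randomness. All other computation is free. On a class of payoffs, the \emph{cost} of the algorithm is the supremum of the expected number of queries, and its \emph{error} is the supremum of $\E[(\widehat V-V(F))^2]^{1/2}$. Nested simulation, regression on simulated paths, importance sampling, quasi-Monte Carlo and multilevel methods all fit this description.

Our main class is defined by the following condition.
\begin{itemize}
\item[(A3)] The set $A\subset[0,1]^d$ is compact and convex, and $0\le F\le1$. For every $\omega$, the function $F(\omega;\cdot)$ is concave and is Lipschitz with constant $d$ in the supremum norm.
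\end{itemize}
Let $\comp(\varepsilon,n,d)$ be the infimum of those $\nu$ for which, for each such $A$, some algorithm has cost at most $\nu$ and error at most $\varepsilon$ on the payoffs satisfying (A3).

\subsection{The complexity question in context}

Upper bounds with exponential dependence on the number of stages are given by Shapiro \cite{Sh} and Swamy and Shmoys \cite{SS} for sampled trees. Lan and Zhou \cite{LZ} use stochastic approximation, and for convex problems with $n$ random stages they need $\mathcal O(\varepsilon^{-2n})$ scenarios. Reaiche \cite{Rea} showed that such growth does occur for sampled trees, but his lower bound says nothing about other methods.

Multilevel estimators of nested maxima and expectations are due to Giles and Goda \cite{GG} for one decision, and to Zhou et al.~\cite{MUSE} and Syed and Wang \cite{SW} for a fixed number of nestings. Beck et al.~\cite{BJKK} treat discounted problems with finitely many actions. The estimator of Section \ref{ML} belongs to this family. What we add there is an analysis in which the cost per stage is logarithmic in the number of actions, so that continuous actions are covered without any smoothness.

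An exponential lower bound for all algorithms is known for Markov decision processes; see Kearns et al.~\cite{KMN}. There the actions steer the simulator, and a reward is hidden behind one sequence of actions. This is impossible in (\ref{value}), where a single scenario shows the payoff of all sequences. Similarly, the PSPACE-hardness proof of Dyer and Stougie \cite{DS}, in the tradition of Papadimitriou \cite{Pap}, uses probabilities that depend on the decisions. We know of no earlier lower bound for convex problems with exogenous noise that is exponential in $n$ and valid for all algorithms.

In stochastic programming the payoff is usually known, and the law of the data is accessible through conditional sampling. Our lower bounds hold in that model too. In each family of hard payoffs below, $F(\omega;\cdot)$ is a known function of $\omega$ and of one unknown label attached to $\omega$. Regard this label as part of the last observation. The payoff is then known, and a conditional sample of the data can be produced with one query.

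\section{Multilevel simulation of multistage problems}\label{ML}

In this section $A$ is finite and $0\le F\le1$. Concavity plays no role.

\subsection{Definition of the estimator}

A history of length $k$ is a sequence $h=(\xi_0,a_1,\xi_1,\dots,a_k,\xi_k)$. By dynamic programming,
\[
V_n=F,\qquad V_{k-1}(h)=\max_{a\in A}\E[V_k(h,a,\xi)],\qquad V(F)=\E[V_0(\xi)].
\]
Fix a finest level $L\ge1$ and set
\[
p=\max\{2,\lceil n\log|A|\rceil\},\qquad K=36\,pLn^2,\qquad M_j=K4^j .
\]
For $0\le\ell\le L$ we define random functions $\widehat V^\ell_k$ of the history. Let $\widehat V_k^0=0$ for all $k$, and $\widehat V_n^\ell=F$ for $\ell\ge1$. For $1\le k\le n$ and $\ell\ge1$, let $\widehat V^\ell_{k-1}(h)=\max_{a\in A}\widehat C^\ell_{k-1}(h,a)$, where
\begin{equation}\label{inner}
\widehat C^\ell_{k-1}(h,a)=\sum_{j=1}^\ell\frac1{M_{\ell-j}}\sum_{i=1}^{M_{\ell-j}}
\big(\widehat V_k^{j}-\widehat V_k^{j-1}\big)^{(j,i)}\big(h,a,\xi^{(j,i)}\big).
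\end{equation}
The superscript $(j,i)$ marks independent copies of $\xi$ and of the random functions. The same copies serve for all $h$ and $a$, which is possible because the actions do not affect $X$. The final estimator is
\begin{equation}\label{outer}
\widehat V_{\rm ML}=\sum_{j=1}^L\frac1{L4^{L-j}}\sum_{i=1}^{L4^{L-j}}
\big(\widehat V_0^{j}-\widehat V_0^{j-1}\big)^{(j,i)}\big(\xi^{(j,i)}\big).
\end{equation}

\subsection{Error and cost}

\begin{prop}\label{upper}
The estimator $\widehat V_{\rm ML}$ has error at most $24\cdot2^{-L}$. It uses at most $2L^24^L(72\,pL^2n^2)^n$ scenarios.
\end{prop}
\proof
For independent random variables $Z_i$, symmetrisation and the inequalities of Khintchine and Minkowski give
\begin{equation}\label{khin}
\Big\|\sum_i(Z_i-\E Z_i)\Big\|_p\le2\sqrt p\,\Big(\sum_i\|Z_i\|_p^2\Big)^{1/2}.
\end{equation}
Put $b_k=(|A|^{1/p}(1+1/n))^{n-k}$, so that $1\le b_k\le{\rm e}^2$. We show by backward induction on $k$ that
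\begin{equation}\label{ind}
\sup_h\|\widehat V_k^\ell(h)-V_k(h)\|_p\le b_k2^{-\ell},\qquad 0\le\ell\le L .
\end{equation}
This is clear if $k=n$ or $\ell=0$. Assume it for $k$. The mean of (\ref{inner}) telescopes to $\E[\widehat V_k^\ell(h,a,\xi)]$, which is within $b_k2^{-\ell}$ of $\E[V_k(h,a,\xi)]$. Each difference on level $j$ has $p$-norm at most $3b_k2^{-j}$. By (\ref{khin}), the centred sum has $p$-norm at most
\[
2\sqrt p\,\Big(\sum_{j=1}^\ell\frac{9b_k^24^{-j}}{K4^{\ell-j}}\Big)^{1/2}\le6\sqrt{pL/K}\;b_k2^{-\ell}=\frac{b_k2^{-\ell}}n .
\]
Since $\|\max_a|Z_a|\|_p\le|A|^{1/p}\max_a\|Z_a\|_p$ for any random variables $Z_a$, we obtain
\begin{equation}\label{unif}
\Big\|\max_a\big|\widehat C^\ell_{k-1}(h,a)-\E[V_k(h,a,\xi)]\big|\Big\|_p\le b_{k-1}2^{-\ell}.
\end{equation}
This implies (\ref{ind}) for $k-1$. It follows that (\ref{outer}) has bias at most ${\rm e}^22^{-L}$ and variance at most $9{\rm e}^44^{-L}$, and $\sqrt{10}\,{\rm e}^2<24$.

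Let $c_k(\ell)$ be the number of scenarios used by $\widehat V_k^\ell$ once $\xi_0,\dots,\xi_k$ are given. Then $c_n(\ell)\le1$, $c_k(0)=0$ and
\[
c_{k-1}(\ell)\le\sum_{j=1}^\ell K4^{\ell-j}\big(c_k(j)+c_k(j-1)\big).
\]
Hence $c_k(\ell)\le(2KL)^{n-k}4^\ell$, and (\ref{outer}) uses at most $2L^24^L(2KL)^n$ scenarios.
\qed

\section{Analysis of arbitrary simulation methods}\label{lower}

\subsection{Abstract lower bounds}

Let $\Sigma$ be a finite set of labels and let $B\ge1$. A \emph{code} is a set $\mathcal C$ of vectors $c=(c_0,c_1,\dots,c_B)\in\Sigma^{B+1}$ such that $\mathcal C_s:=\{c\in\mathcal C:c_0=s\}$ is non-empty for every $s\in\Sigma$. We think of $c_1,\dots,c_B$ as shares of the secret $c_0$. The code is \emph{$r$-hiding} if, for each $J\subset\{1,\dots,B\}$ with $|J|<r$, the law of $(c_j)_{j\in J}$ under the uniform distribution on $\mathcal C_s$ is the same for all $s$.

Consider the tree of words $w$ of length at most $R$ in the letters $1,\dots,B$. Its leaves are the words of length $R$. A \emph{labelling} $\mathbf s$ gives every word a label $s(w)$, in such a way that
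\[
c(w):=\big(s(w),s(w1),\dots,s(wB)\big)\in\mathcal C\qquad\text{whenever }|w|<R .
\]
Let $\mathbf P_s$ be the law of the labelling that starts with the label $s$ at the root and draws each $c(w)$ afresh, uniformly from $\mathcal C_{s(w)}$.

\begin{lemma}\label{hide}
Let $\mathcal C$ be $r$-hiding and let $\mathcal S$ be a set of fewer than $r^R$ leaves. Then the law of $(s(w))_{w\in\mathcal S}$ under $\mathbf P_s$ does not depend on $s$.
\end{lemma}
\proof
We use induction on $R$. If $R=0$ then $\mathcal S$ is empty. If $R\ge1$, call a child of the root heavy if its subtree contains at least $r^{R-1}$ members of $\mathcal S$. Fewer than $r$ children are heavy. Given the labels of the children, the subtrees are independent. By the induction hypothesis, the labels of $\mathcal S$ in the subtree of a child that is not heavy have a law which does not involve the label of that child. So the law in question depends on $s$ only through the joint law of the labels of the heavy children, and this is the same for all $s$.
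\qed

Suppose now that each labelling $\mathbf s$ comes with a payoff $F_{\mathbf s}$ that does not depend on $\xi_0$. A \emph{mixture} is a payoff of the form $F_{\mathbf s_J}$, where $\mathbf s_1,\dots,\mathbf s_M$ are labellings and $J$ is a function of $Y_0$ that is uniformly distributed on $\{1,\dots,M\}$. Under (A2) such a function exists for every $M$. Since $J$ is known before the first decision, the value of the mixture is $M^{-1}\sum_jV(F_{\mathbf s_j})$.

\begin{theorem}\label{abstract}
Let $\mathcal C$ be $r$-hiding, and assume that
\begin{enumerate}
\item[(i)] for every scenario $\omega$ there is a leaf $w(\omega)$ such that $F_{\mathbf s}(\omega;\cdot)$ depends on $\mathbf s$ only through the label of $w(\omega)$;
\item[(ii)] there are labels $s^+,s^-$ and numbers $v\in\R$, $\delta>0$ such that $V(F_{\mathbf s})\ge v+\delta$ if the root has label $s^+$, and $V(F_{\mathbf s})\le v$ if it has label $s^-$.
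\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] An algorithm with error at most $\delta/8$ on the payoffs $F_{\mathbf s}$ has cost at least $\frac78r^R$.
\item[(b)] Under (A2), an algorithm with error at most $\varepsilon\le\delta/40$ on all mixtures has cost at least $r^R\delta^2/(16000\,\varepsilon^2)$.
\end{enumerate}
\end{theorem}
\proof
By (i), we may suppose that a query names a leaf and returns its label. For a mixture, it names one of the $M$ trees as well.

(a) Comparing the output with $v+\delta/2$ gives a guess between $s^+$ and $s^-$. By Chebyshev's inequality, it is wrong with probability at most $1/16$ under each of $\mathbf P_{s^+}$ and $\mathbf P_{s^-}$. Let $G$ be the event that fewer than $r^R$ queries are made. Fix the internal randomness of the algorithm. A run in $G$ is then specified by its answers, and its probability is the probability that certain leaves, fewer than $r^R$ in number, carry certain labels. By Lemma \ref{hide} this is the same under both laws. Therefore
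\[
\mathbf P_{s^+}(G)=\mathbf P_{s^+}(G,\text{ guess }s^-)+\mathbf P_{s^-}(G,\text{ guess }s^+)\le\tfrac18 ,
\]
which proves (a).

(b) Let $\nu$ be the cost and put $\rho=10\varepsilon/\delta\le1/4$. Under the hypothesis $H_\pm$, draw $M$ independent labellings from $(\frac12\pm\rho)\mathbf P_{s^+}+(\frac12\mp\rho)\mathbf P_{s^-}$. The value of their mixture is an average of $M$ independent, identically distributed, bounded variables. By (ii), its means $\mu_\pm$ under the two hypotheses satisfy $\mu_+-\mu_-\ge2\rho\delta=20\varepsilon$. Take $M$ so large that its standard deviation is at most $\varepsilon$. The output is then within $2\varepsilon$ of $\mu_\pm$ in root mean square, so it identifies the hypothesis with error probability at most $1/25$.

We can answer the queries using only a coin that shows $s^+$ with probability $\frac12\pm\rho$. The first $r^R-1$ queries to a tree are answered from the conditional law, given the earlier answers, that is common to both root labels. At the $r^R$-th query to that tree we toss the coin to get its root label $s$. We then draw its whole labelling from $\mathbf P_s$, conditioned on the earlier answers. By Lemma \ref{hide}, those answers have the same probability for both values of $s$, so every sequence of answers gets its correct probability under $H_\pm$.

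The expected number of tosses is at most $\nu/r^R$. Abandon the run if it needs more than $N=\lfloor10\nu/r^R\rfloor$ tosses. We obtain a test based on $N$ tosses whose two error probabilities are at most $1/25+1/10$. So the two laws of $N$ tosses are at total variation distance at least $0.72$. The relative entropy for one toss is $2\rho\log\frac{1+2\rho}{1-2\rho}\le16\rho^2$, and Pinsker's inequality gives $\frac12\le8N\rho^2$. Thus $\nu\ge r^R/(160\rho^2)$, as claimed.
\qed

\subsection{Explicit complexity bounds}

We need a code that hides its secret from many shares, although any two of its words differ in nearly all shares. Its alphabet must be small, because the alphabet will enter the dimension. Random linear codes are known to give such sharing schemes; see Chen et al.~\cite{CCGHV}. We prove the version that we use.

\begin{lemma}\label{code}
Let $n,k\ge1$, let $q$ be a prime in $[16n,32n]$ and let $B=\lceil10nk\log q\rceil$. There is a $(k+1)$-hiding code $\mathcal C\subset\Fq^{B+1}$ in which any two distinct words agree in at most $B/(2n)$ of the coordinates $1,\dots,B$. Moreover, $q(B+1)\le2000\,n^2k\log(2n)$.
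\end{lemma}
\proof
Fix a non-zero $g_0\in\Fq^{4k}$, draw $g_1,\dots,g_B$ independently and uniformly from $\Fq^{4k}$, and let $\mathcal C$ consist of the vectors $(\langle u,g_j\rangle)_{0\le j\le B}$ with $u\in\Fq^{4k}$.

For $u\ne0$, the number of $j\ge1$ with $\langle u,g_j\rangle=0$ is binomial with parameters $B$ and $1/q$. By Chernoff's bound it exceeds $B/(2n)$ with probability at most
\[
(2{\rm e}n/q)^{B/(2n)}\le{\rm e}^{-B/(2n)}\le q^{-5k}.
\]
Summing over $u$, the agreement property fails with probability at most $q^{-k}$.

A non-trivial linear combination of $k$ given vectors $g_j$, $j\ge1$, is uniform, so their span contains $g_0$ with probability at most $q^{-3k}$. Also $\binom Bk\le(11{\rm e}n\log q)^k\le q^{2k}$. Hence, except with probability $q^{-k}$, no $k$ of these vectors have $g_0$ in their span. In that case, for each $J$ with $|J|\le k$, there is a $u$ with $\langle u,g_0\rangle=1$ and $\langle u,g_j\rangle=0$ for $j\in J$. Adding multiples of the corresponding word gives bijections between the sets $\mathcal C_s$ that preserve the coordinates in $J$. So $\mathcal C$ is $(k+1)$-hiding.

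As $2q^{-k}<1$, a code with both properties exists. The last claim follows from $B+1\le11nk\log q$ and $\log(32n)\le5\log(2n)$.
\qed

We turn this code into a concave problem, using the tree of depth $R=n$. Let $e_s$ be the unit mass at $s\in\Fq$, viewed as a vector in $\R^q$. Identify a word $c$ with $(e_{c_0},\dots,e_{c_B})$, and let $A\subset[0,1]^{q(B+1)}$ be the convex hull of $\mathcal C$. An action is thus a list $a=(a^0,\dots,a^B)$ of probability vectors on $\Fq$. By (A2), for $1\le i\le n$ there is a function $z_i$ of $Y_i$ that is uniform on $\{1,\dots,B\}$. Write $\|\cdot\|_{\rm TV}$ for half the $\ell^1$ norm. For a labelling $\mathbf s$ define
\begin{equation}\label{loss}
\Lambda_{\mathbf s}=\|e_0-a_1^0\|_{\rm TV}+\sum_{i=1}^{n-1}\|a_i^{z_i}-a_{i+1}^0\|_{\rm TV}+\|a_n^{z_n}-e_{s(z_1\cdots z_n)}\|_{\rm TV}.
\end{equation}
This loss is convex and piecewise linear in the actions and lies in $[0,n+1]$. It involves $\mathbf s$ through one leaf only.

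\begin{prop}\label{gap}
If the root has label $0$, some strategy has $\Lambda_{\mathbf s}=0$. If the root has label $1$, every strategy has $\E[\Lambda_{\mathbf s}]\ge1/2$.
\end{prop}
\proof
Put $w_i=z_1\cdots z_i$. In the first case, take $a_i=c(w_{i-1})$.

In the second case, let $x_i$ be the mass that $a_i^0$ gives to $s(w_{i-1})$, and let $y_i$ be the mass that $a_i^{z_i}$ gives to $s(w_i)$. Condition on $\mathcal F_{i-1}$ and write $a_i$ as a convex combination of words. The weight of $c(w_{i-1})$ is at most $x_i$. Every other word agrees with $c(w_{i-1})$ in coordinate $z_i$ with probability at most $1/(2n)$. Hence $\E[y_i-x_i]\le1/(2n)$. The total variation distance between two probability vectors bounds the difference of their masses at any point, and $e_0$ gives no mass to the root label. Therefore
\[
\Lambda_{\mathbf s}\ge x_1+\sum_{i=1}^{n-1}(x_{i+1}-y_i)+(1-y_n)=1-\sum_{i=1}^n(y_i-x_i).
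\]
Taking expectations completes the proof.
\qed

We can now prove the main result.

\begin{theorem}\label{main}
Assume (A2). There are absolute constants $c,C>0$ with the following property. Let $n\ge1$, $d\ge2000\,n^2\log(2n)$ and $0<\varepsilon\le1/(80(n+1))$, and put $\lambda=\log(2d/\varepsilon)$. Then
\[
\frac{c}{n^2\varepsilon^2}\Big(\frac{d}{2000\,n^2\log(2n)}\Big)^n\ \le\ \comp(\varepsilon,n,d)\ \le\ \frac{C\lambda^2}{\varepsilon^2}\big(C\,d\,n^3\lambda^3\big)^n .
\]
The upper bound is attained by the multilevel estimator (\ref{outer}). It holds for all $n,d\ge1$ and $\varepsilon\le1/2$, and without concavity.
\end{theorem}
\proof
Partition $[0,1]^d$ into $\lceil2d/\varepsilon\rceil^d$ equal cubes, and keep one point of $A$ from each cube that meets $A$. Rounding the actions to these points changes the payoff, and hence the value, by at most $\varepsilon/2$. Apply Proposition \ref{upper} to this finite set with $L=\lceil\log_2(48/\varepsilon)\rceil$. Then $L=\mathcal O(\lambda)$ and $p=\mathcal O(nd\lambda)$, which gives the upper bound.

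For the lower bound, take $k=\lfloor d/(2000\,n^2\log(2n))\rfloor$ in Lemma \ref{code}. Then $q(B+1)\le d$, and we embed $A$ in $[0,1]^d$ by appending zeros. Each term in (\ref{loss}) is Lipschitz with constant $q\le d$ in the supremum norm. So the payoffs $F_{\mathbf s}=1-\Lambda_{\mathbf s}/(n+1)$, and all their mixtures, satisfy (A3). By Proposition \ref{gap}, Theorem \ref{abstract}(b) applies with $r=k+1$, $R=n$ and $\delta=1/(2(n+1))$.
\qed

Gradient methods are usually analysed in the Euclidean norm, where their cost need not depend on $d$. The same construction shows the price of this independence.

\begin{cor}\label{euclid}
Assume (A2) and fix $n$. Let $\varepsilon$ be sufficiently small and let $d\ge\lfloor(16\varepsilon)^{-2}\rfloor$. There is a convex subset $A'$ of the Euclidean unit ball of $\R^d$ with the following property. On the concave payoffs that do not depend on $\xi_0$ and are $1$-Lipschitz in each action for the Euclidean norm, every algorithm with error at most $\varepsilon$ has cost at least $c_n\varepsilon^{-2n}$, where $c_n>0$ depends only on $n$.
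\end{cor}
\proof
We may assume that $d=\lfloor(16\varepsilon)^{-2}\rfloor$. Choose $k$ and $A$ as above, and put
\[
A'=\frac{A}{\sqrt{B+1}},\qquad F_{\mathbf s}(\omega;a')=-\frac{\Lambda_{\mathbf s}(\omega;\sqrt{B+1}\,a')}{\sqrt{q(B+1)}} .
\]
Each action occurs in two terms of (\ref{loss}), and $\|\cdot\|_{\rm TV}\le\frac12\sqrt q\,\|\cdot\|_2$. This gives the Lipschitz property. By Proposition \ref{gap} we may take $\delta=1/(2\sqrt d)\ge8\varepsilon$ in Theorem \ref{abstract}(a), so the cost is at least $\frac78(k+1)^n$.
\qed

The exponent $2n$ is the one in the upper bounds of \cite{Sh,LZ}. Theorem \ref{main} and Corollary \ref{euclid} show that it drops to $2$ in any fixed dimension, and that it cannot be lowered uniformly in the dimension.

\begin{remark}\rm
The bounds also apply to finding strategies. By (\ref{unif}), choosing at each date a maximiser of a fresh copy of $\widehat C^L_{k-1}(h,\cdot)$ loses at most $2n{\rm e}^22^{-L}$ in expectation. Conversely, suppose that a strategy loses at most $\varepsilon=1/(160(n+1))$ and can be run along a path with $\nu$ queries on average. Averaging its payoff over $\lceil\varepsilon^{-2}\rceil$ independent runs estimates the value with error $2\varepsilon$. So $\nu+1$ is at least a constant times $n^{-2}(d/(2000\,n^2\log(2n)))^n$.
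\end{remark}

\begin{remark}\rm
Theorem \ref{main} counts scenarios. For the lower bound this is the stronger statement. For the upper bound it means that the maximisation over actions is not charged, and for a general payoff this maximisation is expensive. For the switching problems of the next section it takes $\mathcal O(m)$ operations per node of the simulated tree, where $m$ is the number of modes.
\end{remark}

\section{Optimal switching}\label{sec:switch}

The set $A$ above is a polytope with very many vertices, and the loss (\ref{loss}) is discontinuous in the scenario. We now remove both features. A \emph{switching problem} has modes $1,\dots,m$, a given initial mode $a_0$, and the payoff
\begin{equation}\label{sw}
F=\sum_{j=1}^n\Big(g_j(Y_1,\dots,Y_j;a_j)-\mathbf 1_{\{a_j\ne a_{j-1}\}}\Big).
\end{equation}
The holder earns a reward that depends on the current mode and pays a unit fee for each change. This is the usual model for tolling agreements and similar real options; see Carmona and Ludkovski \cite{CL}.

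In this section we assume only that $Y$ is not constant, and constants may depend on its law. The distribution function of $Y$ is differentiable almost everywhere, and it takes values in $(0,1)$ on some open interval. So there are $b\in\R$ and an integer $C_0$ such that
\begin{equation}\label{thr}
0<\P(Y>b)<1,\qquad\P(|Y-b|\le\kappa)\le C_0\kappa\quad\text{for all }\kappa>0 .
\end{equation}
Let $q\ge5$ be prime. From $q^2$ increments we form a non-zero element $z$ of $\Fq$: count the increments that exceed $b$, reduce the count modulo $q-1$, and add $1$. The count is binomial, so it is unimodal with largest atom $\mathcal O(1/q)$. Consider the atoms in one residue class, other than the nearest one on each side of the mode. Each is at most the average of a block of $q-1$ consecutive atoms extending towards the mode, and these blocks are disjoint. Consequently
\begin{equation}\label{pi}
\pi:=\max_x\P(z=x)\le C_1/q .
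\end{equation}

\subsection{Writing a game as a switching problem}

Let $\mathcal P$ be a set of polynomials over $\Fq$ of degree at most three. Consider the words of length at most $R$ whose letters are non-zero elements of $\Fq$. A \emph{game} gives each word a label $s(w)\in\Fq$. It also gives each word with $|w|<R$ a surjection $\phi_w:\mathcal P\to\Fq$ and a polynomial $P_w\in\mathcal P$, such that
\begin{equation}\label{cons}
\phi_w(P_w)=s(w),\qquad s(wx)=P_w(x)\quad\text{for all }x\ne0 .
\end{equation}
A player who claims that the label of $w$ is $s$ must name a polynomial $P$ with $\phi_w(P)=s$. A letter $z$ is drawn, and her next claim is that the label of $wz$ is $P(z)$. She wins if her claim at the leaf is true. Her best probability of winning is $h_w(s)=\mathbf 1_{\{s=s(w)\}}$ at a leaf, and otherwise
\begin{equation}\label{game}
h_w(s)=\max_{P:\ \phi_w(P)=s}\E\big[h_{wz}(P(z))\big].
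\end{equation}
If a claim is true, naming $P_w$ keeps it true. If it is false, then $P\ne P_w$. The two polynomials agree in at most three points, so the next claim is true with probability at most $3\pi$. By (\ref{pi}), we can and do choose $q=\mathcal O(R)$ with $3R\pi\le1/4$. Then
\begin{equation}\label{sound}
h_\emptyset(s(\emptyset))=1,\qquad h_\emptyset(s)\le\tfrac14\quad\text{for }s\ne s(\emptyset).
\end{equation}

\begin{lemma}\label{compile}
Given a game and $s\in\Fq$, there is a switching problem with $m=q+|\mathcal P|$ modes and $n=R(q+q^2+|\mathcal P|)$ dates whose value is within $1/32$ of $v_*+h_\emptyset(s)/4$. The number $v_*$ depends only on $s$ and $\phi_\emptyset$. The rewards are bounded by $2$ and are Lipschitz in $(Y_1,\dots,Y_n)$ with constant $\mathcal O(n^2)$ for the supremum norm. Along any scenario, they depend on the game only through the maps $\phi_w$ on one branch and the label of its leaf.
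\end{lemma}
\proof
Let $v_j\in\R^m$ list the optimal remaining payoffs just before decision $j$, one for each current mode. Then $v_{n+1}=0$ and
\begin{equation}\label{dp}
v_j=\mathcal T\,\E[g_j+v_{j+1}\mid\mathcal F_{j-1}],\qquad(\mathcal Tv)(i):=\max\Big\{v(i),\ \max_lv(l)-1\Big\}.
\end{equation}

We first show that $\mathcal T$ can carry out one assignment. For a mode $i$ and a non-empty set $S$ of other modes, the \emph{gate} $\Gamma=(i,S)$ replaces $u(i)$ by $\max_{l\in S}u(l)$ and leaves the other coordinates of $u$ alone. Let $o\in\R^m$ equal $0$ on $S$, $-2$ at $i$, and $-1/2$ elsewhere. Let $o'$ be the same vector with $-1$ in place of $-2$. If $u\in[0,\frac14]^m$, the largest coordinate of $o+u$ is $\max_Su$, and $i$ is the only coordinate more than $1$ below it. Hence
\begin{equation}\label{gate}
\mathcal T(o+u)=o'+\Gamma u,\qquad u\in[0,\tfrac14]^m .
\end{equation}
We also count the identity as a gate. It satisfies (\ref{gate}) with $o=o'=0$.

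Let $\Gamma_j$ be $\mathcal F_{j-1}$-measurable gates with vectors $o_j,o'_j$. Let $u_{n+1}\in[0,\frac14]^m$ be $\mathcal F_n$-measurable, and put $u_j=\Gamma_j\E[u_{j+1}\mid\mathcal F_{j-1}]$. Choose the rewards
\[
g_j=o_j-o'_{j+1}\quad(j<n),\qquad g_n=o_n+u_{n+1}.
\]
They are bounded by $2$. By (\ref{dp}), (\ref{gate}) and backward induction, $v_j=o'_j+u_j$ for $1\le j\le n$.

Now take one mode for each element of $\Fq$ and one for each element of $\mathcal P$. Divide the dates into $R$ rounds. If the earlier rounds have produced the word $w$, the next round consists, in this order, of
\begin{itemize}
\item $q$ dates with the gates $(x,\phi_w^{-1}(x))$, $x\in\Fq$;
\item $q^2$ dates with the identity gate, whose increments $Y_j$ give the next letter $z$;
\item $|\mathcal P|$ dates with the gates $(P,\{P(z)\})$, $P\in\mathcal P$.
\end{itemize}
Let $u_{n+1}$ equal $1/4$ at the label of the leaf that is reached, and $0$ elsewhere. Read backwards in time, a round copies the value of mode $P(z)$ to mode $P$, averages over $z$, and takes the maximum over $\phi_w^{-1}(x)$. This is the recursion (\ref{game}). With initial mode $s$, the value is therefore $o_1'(s)+h_\emptyset(s)/4$.

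So far $g_j$ is a function of the indicators $\mathbf 1_{\{Y_l>b\}}$, $l\le j$. Multiply it by
\[
\min_{1\le l\le j}\min\{1,|Y_l-b|/\kappa\},\qquad\kappa=1/(64\,C_0n^2).
\]
This factor vanishes where an indicator changes, so the product is Lipschitz with constant $2/\kappa$. By (\ref{thr}), the rewards are altered with probability at most $nC_0\kappa$. The expected payoff of each strategy thus moves by at most $2n^2C_0\kappa=1/32$.
\qed

\subsection{Lower bounds for switching and for linear programmes}

\begin{theorem}\label{switch}
Suppose that $Y$ is not constant. There is $c>0$ such that the following holds for all large $n$. Consider the switching problems with $n$ dates, at most $n$ modes, and rewards that are bounded by $2$ and Lipschitz with constant $n^2/c$. Every algorithm with error at most $1/64$ on this class has cost at least $2^{cn^{1/3}}$.
\end{theorem}
\proof
Let $\mathcal P$ consist of all polynomials of degree at most one, and let $\phi_w(P)=P(0)$. The games are then exactly the labellings for the code
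\[
\mathcal C=\{(P(0),P(1),\dots,P(q-1)):P\in\mathcal P\}.
\]
Given $P(0)$ and a uniform slope, $P(x)$ is uniform for each $x\ne0$. So $\mathcal C$ is $2$-hiding. Apply Lemma \ref{compile} with $s=0$. By (\ref{sound}), the value is at least $v_*+7/32$ if the root has label $0$, and at most $v_*+3/32$ if it has label $1$. Theorem \ref{abstract}(a) with $\delta=1/8$ shows that the cost is at least $\frac782^R$. The problem has $\mathcal O(R^2)$ modes and $\mathcal O(R^3)$ dates. Choose $R$ to be a small multiple of $n^{1/3}$, and append dates with zero rewards until there are $n$.
\qed

An algorithm that is given a formula for the rewards is not bound by Theorem \ref{switch}. The next result shows that a formula does not help in general, unless every problem in PSPACE can be solved in randomised polynomial time.

\begin{theorem}\label{pspace}
\begin{enumerate}
\item[(i)] Suppose that $b$ in (\ref{thr}) can be taken rational, as it can when $Y$ has a bounded density. Then it is PSPACE-hard to approximate within $1/20$ the value of a switching problem as in Theorem \ref{switch}, with rewards that can be evaluated in polynomial time at rational points.
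\item[(ii)] It is PSPACE-hard to decide whether a multistage stochastic linear programme has optimal value $1$ or at most $1/4$. This holds even if the variables lie in $[0,1]$, the coefficients lie in $\{0,1,-1\}$, every feasible partial solution can be continued, and the only random data are independent fair bits on the right-hand side.
\end{enumerate}
\end{theorem}
\proof
We write Shen's version \cite{Shen} of Shamir's protocol \cite{Sham92} as a game. It is PSPACE-complete to decide the truth of a formula $Q_1x_1\cdots Q_Nx_N\,\varphi$, where the $Q_i$ are quantifiers and $\varphi$ is in conjunctive normal form. We may assume that no variable occurs more than three times in $\varphi$. Indeed, replace the occurrences of a variable $x$ by new variables $y_1,\dots,y_l$, quantify these existentially and innermost, and add the clauses $x\to y_1$, $y_1\to y_2,\dots,y_l\to x$.

Represent a literal by $x_i$ or $1-x_i$, and a clause with literals $\ell$ by $1-\prod(1-\ell)$. The product $f$ of the clauses has degree at most three in each variable and agrees with $\varphi$ on $\{0,1\}^N$. Define three operators acting on the variable $x_i$. If $P(\cdot)$ denotes a polynomial as a function of $x_i$ alone, they return
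\begin{equation}\label{ops}
\forall_i:\ P(0)P(1),\qquad\exists_i:\ 1-(1-P(0))(1-P(1)),\qquad\mathsf L_i:\ (1-x_i)P(0)+x_iP(1).
\end{equation}
Let $O_1,\dots,O_R$ be the sequence $Q_1,\mathsf L_1,Q_2,\mathsf L_1,\mathsf L_2,\dots,Q_N,\mathsf L_1,\dots,\mathsf L_N$. Put $f_R=f$ and $f_{k-1}=O_kf_k$. The operators $\mathsf L_i$ preserve values at Boolean points, so $f_0$ is the truth value of the formula. They do not raise any degree, and each quantifier acts on a multilinear polynomial. So every $f_k$ has degree at most three in each variable.

Attach a point $x(w)\in\Fq^N$ to each word, starting from $x(\emptyset)=0$. If $|w|=k-1$ and $O_k$ acts on $x_i$, then $x(wz)$ is $x(w)$ with coordinate $i$ replaced by $z$. Put $s(w)=f_{|w|}(x(w))$, and let $P_w$ be the restriction of $f_k$ to the line through $x(w)$ in direction $i$. Let $\mathcal P$ contain all polynomials of degree at most three. Let $\phi_w(P)$ be the expression in (\ref{ops}) that belongs to $O_k$, with $x_i=x_i(w)$. Each $\phi_w$ is onto, and (\ref{cons}) holds. The maps $\phi_w$ and the labels of the leaves can be computed in polynomial time. By (\ref{sound}), $h_\emptyset(1)$ equals $1$ if the formula is true and is at most $1/4$ otherwise. As $|\mathcal P|=q^4$ and $q=\mathcal O(N^2)$, Lemma \ref{compile} gives a switching problem of polynomial size whose values in the two cases are separated by $1/8$. This proves (i).

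For (ii), generate the letters $z_1,\dots,z_R$ from fair bits. Before the bits of round $k$ are revealed, choose variables $y_k(P)\ge0$, $P\in\mathcal P$, subject to
\[
\sum_P\mathbf 1_{\{\phi_{z_1\cdots z_{k-1}}(P)=s\}}\,y_k(P)=\sum_P\mathbf 1_{\{P(z_{k-1})=s\}}\,y_{k-1}(P),\qquad s\in\Fq .
\]
For $k=1$ the right-hand side is $\mathbf 1_{\{s=1\}}$. Maximise the mean of $\sum_P\mathbf 1_{\{P(z_R)=s(z_1\cdots z_R)\}}\,y_R(P)$. The constraints can always be met because $\phi_w$ is onto, and they keep the total mass equal to one. By backward induction, if the word so far is $w$ and the right-hand side is $\mu(s)$, the optimal continuation value is $\sum_s\mu(s)h_w(s)$. So the programme has value $h_\emptyset(1)$.

It remains to remove the random coefficients. Copy each bit into a variable by an equality constraint. Every indicator above is computed from the bits already revealed by a circuit of polynomial size, made of negations and conjunctions. Negation is linear. For $\beta\in\{0,1\}$ and $y\in[0,1]$, the constraints
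\[
0\le u\le\beta,\qquad y+\beta-1\le u\le y
\]
have the unique solution $u=\beta y$. They express both the conjunctions and the products of indicators with variables. The resulting programme has polynomial size, the stated form and the same value.
\qed

\section{Quantile hedging in a L\'evy market}\label{sec:hedge}

In our last example the memory of the decision maker is just her wealth, and the only unknown is a claim. An investor holds $a_k\in\{0,1,\dots,q-1\}$ shares of an asset with price $X$ during $(t_k,t_{k+1}]$, for $1\le k\le n$. Her gain is $W=\sum_{k=1}^na_kY_k$. One period later she must pay a claim $H=H(Y_1,\dots,Y_{n+1})$. Following F\"ollmer and Leukert \cite{FL}, she maximises the probability of covering it:
\begin{equation}\label{qh}
V=\sup_{a_1,\dots,a_n}\P(W\ge H).
\end{equation}
A query evaluates $H$ on one path. We assume that $Y$ has mean zero and finite variance, and that its fractional part $\{Y\}$ has a density bounded by some $C_2$. The last condition holds if $\sum_j|\E[{\rm e}^{2\pi{\rm i}jY}]|<\infty$. On an equally spaced grid this covers all processes with $\sigma>0$ and the normal inverse Gaussian processes, among many others.

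\begin{theorem}\label{hedge}
Under these assumptions there are $c>0$ and integers $q=q(n)=\mathcal O(n^7)$ with the following property. Every algorithm that computes (\ref{qh}) with error at most $cn^{-17}$, for all claims with $|H|\le n^{16}/c$, has cost at least $2^{n-1}$.
\end{theorem}
\proof
Put $\kappa=1/(48\,C_2n)$, and let $q$ be the least even integer with $q\ge8C_2n^4/\kappa^3$. Write $\langle x\rangle$ for the distance from $x$ to the nearest integer.

For $y\in\R$, let $\tau_y$ be the permutation of $\{0,\dots,q-1\}$ that sends $a$ to the rank of $\{ay\}$ among the $q$ such fractional parts, with ties broken by $a$. If $D(y)$ is the discrepancy of these $q$ points, then $|\{ay\}-\tau_y(a)/q|\le D(y)$. LeVeque's inequality \cite[Chapter 2, Theorem 2.4]{KN} states that
\[
D(y)^3\le\frac6{\pi^2}\sum_{j\ge1}\frac1{j^2}\Big|\frac1q\sum_{a=0}^{q-1}{\rm e}^{2\pi{\rm i}jay}\Big|^2 .
\]
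Each squared average has integral $1/q$ over $y\in[0,1]$, so $\E[D(Y)^3]\le C_2/q$. By Markov's inequality, the event $G=\{D(Y_k)\le\kappa/n\text{ for }1\le k\le n\}$ has probability at least $7/8$.

Take the residues modulo $q$ as labels, and all permutations $\tau$ as letters. For each label $s$ and each position $a$, the code has a word with secret $s$ and shares $s+\tau(a)$. It is $2$-hiding, because $\tau(a)$ is uniform when $a$ is. Fix a labelling of depth $n$. The path selects the branch $\tau_{Y_1}\cdots\tau_{Y_n}$. Let $s_0,\dots,s_n$ be the labels on this branch, and let $a_1^*,\dots,a_n^*$ be the positions of its code words. Then $a^*$ is a strategy, and $s_k=s_{k-1}+\tau_{Y_k}(a_k^*)$. Its gain $W^*$ therefore satisfies
\begin{equation}\label{track}
\langle W^*+s_0/q-s_n/q\rangle\le\kappa\qquad\text{on }G .
\end{equation}

Let $\psi(x)=\min\{1,(2-\langle x\rangle/\kappa)^+\}$. If $s_0=0$, then (\ref{track}) gives $\E[\psi(W^*-s_n/q)]\ge7/8$. Suppose instead that $s_0=q/2$, take any strategy, and put $Z_k=\sum_{l\le k}(a_l-a_l^*)Y_l-\frac12$. On $G$, we can have $\psi(W-s_n/q)>0$ only if $\langle Z_n\rangle\le3\kappa$. Now $\langle Z_0\rangle>3\kappa$, so at the first $k$ with $\langle Z_k\rangle\le3\kappa$ the integer $a_k-a_k^*$ is non-zero. For every non-zero integer $j$, the variable $\{jY\}$ has density at most $C_2$. So each $k$ is that first index with probability at most $6C_2\kappa$, and
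\[
\E[\psi(W-s_n/q)]\le6C_2n\kappa+\tfrac18=\tfrac14 .
\]

We now build the claim. Put $K=32(nq^2\E[Y^2]+1)/\kappa=\mathcal O(n^{16})$, and let $[x]_K$ be the point of $[-K,K]$ nearest to $x$. As $\kappa\psi$ is $1$-Lipschitz,
\[
\Phi_s(x)=\frac12+\frac{[x+\kappa\psi(x-s/q)]_K}{2K}
\]
is a continuous distribution function, supported in $[-K-1,K]$. Let $U$ be a function of $Y_{n+1}$ that is uniform on $(0,1)$, and define $H=\Phi_{s_n}^{-1}(U)$. The claim depends on the labelling through one leaf, and $\P(W\ge H)=\E[\Phi_{s_n}(W)]$. Every strategy has $\E[W]=0$ and $\E[W^2]\le nq^2\E[Y^2]$. Since $|x-[x]_K|\le x^2/K$,
\[
\Big|2K\big(\P(W\ge H)-\tfrac12\big)-\kappa\,\E[\psi(W-s_n/q)]\Big|\le\frac{2\E[W^2]+2}K\le\frac\kappa{16}.
\]
The values for the root labels $0$ and $q/2$ are thus separated by $\delta=\kappa/(4K)$, which is of order $n^{-17}$. Theorem \ref{abstract}(a) with $r=2$ and $R=n$ completes the proof.
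\qed

We end with the limits of these results. The two bounds of Theorem \ref{main} differ, per stage, by a power of $n\log(d/\varepsilon)$. The exponents $1/3$ and $17$ in Theorems \ref{switch} and \ref{hedge} have not been optimised, and the proof of the latter uses whole shares in an essential way. All our lower bounds are worst-case statements about path-dependent payoffs, and they need a controlled state that grows with $n$. They do not decide the complexity of control with a fixed number of modes, or of convex control of one stock variable, as in swing and storage contracts.

\begin{thebibliography}{99}
\small
\bibitem{BJKK} C. Beck, A. Jentzen, K. Kleinberg and T. Kruse. Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems. arXiv:2303.03390.
\bibitem{BG} M. Broadie and P. Glasserman. Pricing American-style securities using simulation. {\it J. Econom. Dynam. Control} 21 (1997).
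\bibitem{CL} R. Carmona and M. Ludkovski. Pricing asset scheduling flexibility using optimal switching. {\it Appl. Math. Finance} 15 (2008).
\bibitem{CCGHV} H. Chen, R. Cramer, S. Goldwasser, R. de Haan and V. Vaikuntanathan. Secure computation from random error correcting codes. {\it EUROCRYPT} (2007).
\bibitem{CG} Y. Chen and D.A. Goldberg. Polynomial time algorithm for optimal stopping with fixed accuracy. arXiv:1807.02227.
\bibitem{Der} S. Dereich. Multilevel Monte Carlo algorithms for L\'evy-driven SDEs with Gaussian correction. {\it Ann. Appl. Probab.} 21 (2011).
\bibitem{DS} M. Dyer and L. Stougie. Computational complexity of stochastic programming problems. {\it Math. Program.} 106 (2006).
\bibitem{FKSS} A. Ferreiro-Castilla, A.E. Kyprianou, R. Scheichl and G. Suryanarayana. Multilevel Monte Carlo simulation for L\'evy processes based on the Wiener-Hopf factorisation. {\it Stochastic Process. Appl.} 124 (2014). arXiv:1210.5868.
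\bibitem{FL} H. F\"ollmer and P. Leukert. Quantile hedging. {\it Finance Stoch.} 3 (1999).
\bibitem{Giles} M.B. Giles. Multilevel Monte Carlo path simulation. {\it Oper. Res.} 56 (2008).
\bibitem{GG} M.B. Giles and T. Goda. Decision-making under uncertainty: using MLMC for efficient estimation of EVPPI. {\it Stat. Comput.} 29 (2019).
\bibitem{GM} J. Gonz\'alez C\'azares and A. Mijatovi\'c. Simulation of the drawdown and its duration in L\'evy models via stick-breaking Gaussian approximation. arXiv:2011.06618.
\bibitem{GMU} J. Gonz\'alez C\'azares, A. Mijatovi\'c and G. Uribe Bravo. Geometrically convergent simulation of the extrema of L\'evy processes. arXiv:1810.11039.
\bibitem{Hein} S. Heinrich. Multilevel Monte Carlo methods. In {\it Large-Scale Scientific Computing}, Springer (2001).
\bibitem{KMN} M. Kearns, Y. Mansour and A.Y. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. {\it Machine Learning} 49 (2002).
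\bibitem{KN} L. Kuipers and H. Niederreiter. {\it Uniform Distribution of Sequences}. Wiley (1974).
\bibitem{KKPvS} A. Kuznetsov, A.E. Kyprianou, J.C. Pardo and K. van Schaik. A Wiener-Hopf Monte Carlo simulation technique for L\'evy processes. {\it Ann. Appl. Probab.} 21 (2011).
\bibitem{LZ} G. Lan and Z. Zhou. Dynamic stochastic approximation for multi-stage stochastic optimization. {\it Math. Program.} 187 (2021).
\bibitem{LFKN} C. Lund, L. Fortnow, H. Karloff and N. Nisan. Algebraic methods for interactive proof systems. {\it J. ACM} 39 (1992).
\bibitem{Pap} C.H. Papadimitriou. Games against nature. {\it J. Comput. System Sci.} 31 (1985).
\bibitem{Rea} M.M.C.R. Reaiche. A note on sample complexity of multistage stochastic programs. {\it Oper. Res. Lett.} 44 (2016).
\bibitem{Sato} K. Sato. {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press (1999).
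\bibitem{Sham79} A. Shamir. How to share a secret. {\it Comm. ACM} 22 (1979).
\bibitem{Sham92} A. Shamir. IP = PSPACE. {\it J. ACM} 39 (1992).
\bibitem{Sh} A. Shapiro. On complexity of multistage stochastic programs. {\it Oper. Res. Lett.} 34 (2006).
\bibitem{SN} A. Shapiro and A. Nemirovski. On complexity of stochastic programming problems. In {\it Continuous Optimization}, Springer (2005).
\bibitem{Shen} A. Shen. IP = PSPACE: simplified proof. {\it J. ACM} 39 (1992).
\bibitem{SS} C. Swamy and D.B. Shmoys. Sampling-based approximation algorithms for multistage stochastic optimization. {\it SIAM J. Comput.} 41 (2012).
\bibitem{SW} Y. Syed and G. Wang. Optimal randomized multilevel Monte Carlo for repeatedly nested expectations. {\it ICML} (2023).
\bibitem{MUSE} Z. Zhou, G. Wang, J.H. Blanchet and P.W. Glynn. Unbiased optimal stopping via the MUSE. arXiv:2106.02263.
\end{thebibliography}

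\end{document}
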